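# Almost Sure Optimality of MMSE Interference Avoidance, and Saddle Avoidance for Best-Response Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies where algorithms end up when several agents take turns improving a common objective. The leading example is the minimum mean square error (MMSE) iteration for code division multiple access (CDMA), in which each user replaces its spreading code with its normalized MMSE filter. Ulukus and Yates conjectured in 2001 that this iteration reaches an optimal code set when users outnumber dimensions. We prove that the codes always converge, and that the limit is optimal for almost every initial set, with arbitrary powers and colored noise. The probability of remaining a fixed amount above the optimum decays exponentially with the number of rounds.

We also prove a general result: a real-analytic or rational descent algorithm almost never converges to a strict saddle point, even if its Jacobian is singular everywhere. This removes the nondegeneracy hypothesis of earlier saddle avoidance theorems. It covers exact best-response dynamics, alternating least squares, and the expectation-maximization algorithm for Gaussian mixtures. Examples show that neither "almost every" nor analyticity can be dropped.

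## I. Introduction

The design of spreading codes for synchronous CDMA has been well understood for more than two decades. With equal powers and white noise, the sum capacity of an overloaded system is achieved by Welch-bound-equality (WBE) sequences [1], and the optimum is also known for unequal powers and colored noise [2]. Less is known about whether the users can reach this optimum on their own.

Ulukus and Yates [3] proposed that each user in turn adopt its normalized MMSE filter as its new code. They proved that every update lowers the total squared correlation (TSC), and they conjectured convergence to a WBE set in overloaded systems. The obstacle is that the iteration has suboptimal fixed points. Anigstein and Anantharam [4] showed that these are not local minima of the TSC, and obtained convergence to the optimal set by injecting noise after every round. Rose [5] treated a related greedy algorithm by adding deliberate interference. To our knowledge, the conjecture for the unmodified iteration has remained open. We approach it with two tools, *potential functions* and *analytic dynamics*.

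The first tool is the idea behind the game-theoretic analysis of Buzzi and Poor [6]. Selfish updates of codes and receivers can be read as descent on one function of the data covariance matrix, so the stability of an equilibrium is decided by the shape of that function. For the TSC, the absence of spurious local minima is established in [4], [7], [8], and gradient methods for equal powers are analyzed in [9], [10]. Instability of an equilibrium does not by itself say how many trajectories converge to it, and this is the question we address.

The second tool supplies such a count. Lee *et al.* [11] showed that many first-order methods avoid strict saddle points from almost every start. Their argument pulls a local stable manifold back along the iteration, which requires a nonsingular Jacobian. Later work only requires null sets to have null preimages [12]. Both conditions fail for exact best responses, because an agent that optimizes exactly erases its previous action. Accordingly, alternating minimization is treated in [13] under a rank condition or with proximal terms, and coordinate descent on spheres is treated in [14] with an added step size. For Gaussian mixtures, [15] proves saddle avoidance for a first-order variant of expectation-maximization (EM).

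### A. Summary of the results

- We prove that a real-analytic or rational iteration converges to a linearly unstable fixed point only from a null set of starts. No condition is placed on the rank of its Jacobian (Propositions 1 and 2).
- We show that every suboptimal stationary code set has a direction of strictly negative curvature, for all powers and noise covariances (Proposition 3).
- We prove the Ulukus–Yates conjecture for random initial codes in this generality, including convergence of the codes themselves (Proposition 4).
- We obtain an exponential tail bound for the time needed to approach the optimum (Proposition 5).
- We prove almost sure saddle avoidance for exact best-response dynamics, alternating least squares and finite-sample EM (Propositions 6 and 7).

### B. Outline of the paper

Section II gives the model, and Section III collects two local lemmas. Section IV proves the general result. Section V settles the conjecture, and Section VI deals with convergence speed. Section VII treats best-response and EM algorithms. Section VIII presents two counterexamples, and Section IX concludes.

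## II. System model and problem statement

Consider a synchronous CDMA uplink with $K$ users and processing gain $N\ge2$. The received vector is $\sum_k\sqrt{p_k}\,b_ks_k+n$. Here $p_k>0$ is the received power of user $k$, $s_k\in\mathbb R^N$ is its unit-norm code, and the symbols $b_k$ are uncorrelated with zero mean and unit variance. The noise $n$ has positive definite covariance $W$. Write $S=[s_1,\dots,s_K]$ and

$$
G=\sum_{k}p_ks_ks_k^T,\qquad M=G+W,\qquad Z_k=M-p_ks_ks_k^T .
$$

The interference covariance $Z_k$ does not depend on $s_k$. The generalized TSC is

$$
f(S)=\operatorname{tr}M^2=2p_k\,s_k^TZ_ks_k+(\text{terms independent of }s_k). \tag{1}
$$

Thus a user that lowers its own interference also lowers $f$.

We call $S$ *optimal* if it minimizes $\operatorname{tr}\varphi(M)$ simultaneously for all convex functions $\varphi$ on $(0,\infty)$. The choice $\varphi(t)=-\log t$ corresponds to sum capacity. In white noise, $\varphi(t)=1/t$ corresponds to the total mean square error used in [6]. For equal powers, white noise and $K\ge N$, the optimal sets are the WBE sets, defined by $SS^T=(K/N)I$.

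### A. The MMSE iteration

The update of user $k$ is

$$
s_k\ \leftarrow\ \frac{Z_k^{-1}s_k}{\|Z_k^{-1}s_k\|}. \tag{2}
$$

A round applies (2) for $k=1,\dots,K$ in order, always with the latest codes. We denote the round map by $T$ and set $S_n=T^n(S_0)$. The problem is to show that $S_n$ tends to an optimal set when $S_0$ is chosen at random.

### B. General descent algorithms

More generally, let $X$ be a real-analytic submanifold of a Euclidean space. "Null" and "almost every" refer to its volume measure. An algorithm is a map $T:X_1\to X$, with $X_1$ open in $X$. We call it *admissible* in either of two cases:

- *Analytic case:* $X$ is connected, $X_1=X$, and $T$ is real analytic.
- *Rational case:* $X=\mathbb R^d$, and the components of $T$ are ratios of polynomials whose denominators do not vanish on $X_1$.

An *orbit* is a sequence $x_n=T^n(x_0)$ that is defined for all $n$. A fixed point $\bar x$ is *unstable* if $DT(\bar x)$ has an eigenvalue of modulus greater than one.

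Let $f:X\to\mathbb R$ be real analytic, with gradient $\nabla f$ along $X$. A *strict saddle* is a stationary point at which the Hessian has a negative eigenvalue. We say that $T$ is a *descent algorithm* for $f$ if every point of $X_1$ has a neighborhood on which, for some $c,C>0$,

$$
f(x)-f(Tx)\ge c\|Tx-x\|^2,\qquad \|\nabla f(x)\|\le C\|Tx-x\|. \tag{3}
$$

Below, $c$ and $C$ denote positive constants that may change from line to line.

## III. Preliminary results and concepts

### A. Orbits near an unstable fixed point

The first lemma is the cone estimate that underlies the stable manifold theorem [16]. We need a quantitative form that allows singular maps, and we prove it in Appendix A.

**Lemma 1:** *Let $T$ be continuously differentiable near an unstable fixed point. This point has an open neighborhood $U\subset X_1$ such that, for some $a>1$ and all $n$,*

$$
\operatorname{vol}\{x:\ T^jx\in U\text{ for }0\le j\le n\}\le Ca^{-n}. \tag{4}
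$$

### B. Descent, convergence and instability

We use the Łojasiewicz inequality [17]: near any stationary point $\bar x$ of a real-analytic function,

$$
|f(x)-f(\bar x)|^{\theta}\le C\|\nabla f(x)\| \tag{5}
$$

for some $\theta\in(0,1)$. Part (i) of the next lemma is the argument of [18]. Part (ii) extends the classical Ostrowski–Reich criterion for the Gauss–Seidel method [19].

**Lemma 2:** *Let $T$ be a continuously differentiable descent algorithm for $f$.*

*(i) An orbit with a cluster point in $X_1$ converges to that point, which is fixed and stationary.*

*(ii) A fixed point that is a strict saddle is unstable.*

**Proof:** (i) Let $\bar x$ be the cluster point. The values $f(x_n)$ decrease to $f(\bar x)$, so $f(T\bar x)=f(\bar x)$ by continuity. By (3), $\bar x$ is fixed and stationary.

Put $e_n=f(x_n)-f(\bar x)$ and $d_n=\|x_{n+1}-x_n\|$. If $e_n=0$, then $d_n=0$. Otherwise, when $x_n$ is near $\bar x$, (3), (5) and the concavity of $t^{1-\theta}$ give

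$$
d_n\le C\,\frac{e_n-e_{n+1}}{e_n^{\theta}}\le C\left(e_n^{1-\theta}-e_{n+1}^{1-\theta}\right).
$$

These bounds telescope. An orbit that comes sufficiently close to $\bar x$ therefore stays near it and has finite length, so it converges.

(ii) Take coordinates centered at the fixed point. Let $A=DT(0)$, let $H$ be the Hessian, and put $q(v)=v^THv$. Substituting $x=tv$ in (3) and letting $t\to0$ yields

$$
q(v)-q(Av)\ge c\|Av-v\|^2\ge c'\|Hv\|^2\ge c'\mu\,|q(v)|,
$$

where $c'>0$ and $\mu$ is the smallest modulus of a nonzero eigenvalue of $H$. Choose $v$ with $q(v)<0$. By induction, $q(A^nv)\le(1+c'\mu)^nq(v)$. Hence $\|A^nv\|$ grows exponentially, and the spectral radius of $A$ exceeds one. ∎

## IV. Saddle avoidance without invertibility

By Lemma 1, the points that stay forever near an unstable fixed point form a null set. A singular map could, in principle, send an open set into this null set. We show that an admissible map cannot. The ranks of its iterates eventually stabilize, and the directions that the map collapses far from the fixed point are then matched by directions that it collapses nearby.

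**Proposition 1:** *If $T$ is admissible, the set of points whose orbit converges to an unstable fixed point is null.*

**Proof:** Let $X_n$ be the open set on which $T^n$ is defined. We may assume that every $X_n$ is nonempty. Let $r_n$ be the largest rank of $DT^n$ on $X_n$.

This rank is attained almost everywhere on $X_n$. In the rational case, the minors of $DT^n$ are rational functions, so each vanishes either identically or on a null set. In the analytic case, the same conclusion follows from the identity theorem and the connectedness of $X$. By the chain rule, $r_n$ is nonincreasing. Hence there are $\ell\ge1$ and $r\geq 0$ with $r_n=r$ for all $n\ge\ell$.

Countably many of the neighborhoods given by Lemma 1 cover all the unstable fixed points. For one such neighborhood $U$, define

$$
Z=\{y:\ T^jy\in U\text{ for all }j\ge0\},\qquad A_m=\{x\in X_m:\ T^mx\in Z\}.
$$

The set $Z$ is Borel, and it is null by (4). An orbit that converges to a point of $U$ starts in $A_m$ for all large $m$. It therefore suffices to prove that $A_m$ is null for each $m\ge\ell$.

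Take $x\in A_m$ at which $DT^{m+\ell}$ has rank $r$; this excludes only a null set. Put $y=T^mx$. By the chain rule, $DT^\ell(y)$ has rank at least $r$. Since $r$ is the largest possible rank, $DT^\ell$ has rank exactly $r$ near $y$.

By the constant rank theorem, $y$ has a neighborhood $V$, which is a cube in suitable coordinates, on which

$$
T^\ell=\iota\circ\pi .
$$

Here $\pi:V\to\mathbb R^r$ is a coordinate projection and $\iota$ is smooth. Since $y\in Z$, we may shrink $V$ so that $T^j(V)\subset U$ for $0\le j\le\ell$.

A point $z\in V$ then lies in $Z$ if and only if $T^\ell z$ does. Consequently,

$$
Z\cap V=\pi^{-1}(B),\qquad B=\iota^{-1}(Z). \tag{6}
$$

If $r=0$, this gives $V\subset Z$, which is impossible. Otherwise, Fubini's theorem shows that $B$ is null in $\mathbb R^r$.

Finally, $\iota\circ\pi\circ T^m=T^{m+\ell}$ has rank $r$ at $x$, so $\pi\circ T^m$ is a submersion near $x$. By (6), the set $A_m$ coincides near $x$ with the preimage of $B$ under this submersion, and is therefore null near $x$. Countably many such neighborhoods cover $A_m$ up to a null set. ∎

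**Proposition 2:** *Let $T$ be an admissible descent algorithm for a real-analytic function $f$. Every orbit with a cluster point in $X_1$ converges to a stationary point. Outside a null set of starts, the Hessian at this limit is positive semidefinite.*

**Proof:** Combine Lemma 2 with Proposition 1. ∎

Proposition 1 does not itself require descent. For instance, gradient descent on a real-analytic function on $\mathbb R^d$ avoids strict saddles almost surely for *every* constant step size $\eta>0$. Indeed, $I-\eta H$ has an eigenvalue above one whenever $H$ has a negative eigenvalue.

## V. Almost sure optimality of the MMSE iteration

We return to the CDMA model. Now $X$ is a product of $K$ unit spheres, which is compact and connected, and $f$ is given by (1).

### A. Stationary code sets

It is not enough to know that suboptimal stationary points fail to be local minima, because Lemma 2 needs negative curvature. The first perturbation in the next proof is familiar from frame theory [7], [9]. The second handles unequal powers and colored noise.

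**Proposition 3:** *A stationary point of $f$ with positive semidefinite Hessian is optimal.*

**Proof:** At a stationary point, $Ms_k=\lambda_ks_k$ for all $k$ and some numbers $\lambda_k$. Replace each $s_k$ by the normalization of $s_k+tx_k$, where $x_k\perp s_k$. The coefficient of $t^2$ in $f$ is

$$
Q=\Big\|\sum_kp_k(x_ks_k^T+s_kx_k^T)\Big\|_F^2+2\sum_kp_k\left(x_k^TMx_k-\lambda_k\|x_k\|^2\right), \tag{7}
$$

and $Q\ge0$ by assumption.

The matrix $MG=\sum_kp_k\lambda_ks_ks_k^T$ is symmetric, so $M$, $G$ and $W$ commute. Let $u_1,\dots,u_N$ be a common orthonormal eigenbasis, with respective eigenvalues $m_i$, $g_i$ and $w_i$. Then $m_i=g_i+w_i$. Put $m_*=\min_im_i$. We establish two facts.

*(a) The codes with $\lambda_k>m_*$ are linearly independent.* Suppose that $\sum_kp_kc_ks_k=0$ is a nontrivial relation among them. Let $u$ be a unit eigenvector of $M$ for $m_*$. Take $x_k=c_ku$ for these users and $x_k=0$ for the others. The first term of (7) vanishes and the second is negative, a contradiction.

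*(b) If $g_i>0$ and $m_i>m_j$, then $w_i\le w_j$.* Put $\delta=m_i-m_j$ and take

$$
x_k=\frac{u_i^Ts_k}{g_i}\,u_j-\frac{u_j^Ts_k}{g_j+\delta}\,u_i .
$$

Each $s_k$ lies in one eigenspace of $M$, so at most one of the two terms is nonzero and $x_k\perp s_k$. Substitution in (7) gives

$$
Q=\frac{2\delta^2}{(g_j+\delta)^2}-\frac{2\delta}{g_i}+\frac{2\delta g_j}{(g_j+\delta)^2}
=2\delta\left(\frac1{g_j+\delta}-\frac1{g_i}\right).
$$

Thus $g_i\ge g_j+\delta$, which is the claim.

We now order the basis. List first the $h$ indices with $g_i>0$, by decreasing $m_i$, breaking ties by increasing $w_i$. Then list the remaining indices by increasing $w_i$. We claim that

$$
w_1\le w_2\le\dots\le w_N. \tag{8}
$$

Among the first $h$ indices this follows from (b). If $i\le h<j$, then either $m_i>m_j$ and (b) applies, or $w_j=m_j\ge m_i>w_i$. This proves (8).

Consider any other code set, with matrices $G'$ and $M'$. Let $g'_1\ge\dots\ge g'_N\ge0$ be the eigenvalues of $G'$, and put $\Delta_i=g_i'-g_i$. By (8) and Lidskii's theorem [20, Sec. III.4], the vector $(g_i'+w_i)_i$ is majorized by the spectrum of $M'$. For a convex function $\varphi$ with right derivative $\varphi'$, it follows that

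$$
\operatorname{tr}\varphi(M')-\operatorname{tr}\varphi(M)\ge\sum_i\big[\varphi(m_i+\Delta_i)-\varphi(m_i)\big]\ge\sum_i\varphi'(m_i)\Delta_i. \tag{9}
$$

Define $\tilde m_i=m_i$ for $i\le h$ and $\tilde m_i=m_*$ for $i>h$. This sequence is nonincreasing. We have $\Delta_i\ge0$ for $i>h$, and $\sum_i\Delta_i=0$. Summation by parts therefore bounds the right side of (9) from below by

$$
\sum_i\varphi'(\tilde m_i)\Delta_i=\sum_{j<N}\big[\varphi'(\tilde m_j)-\varphi'(\tilde m_{j+1})\big]\sum_{i\le j}\Delta_i. \tag{10}
$$

Only the indices with $\tilde m_j>\tilde m_{j+1}$ contribute. For such an index, $j\le h$ and $m_j>m_*$. The codes with $\lambda_k\ge m_j$ span the same space as $u_1,\dots,u_j$. By (a) there are exactly $j$ of them, and their total power is $g_1+\dots+g_j$.

In the other code set, these same $j$ users occupy a subspace of dimension at most $j$. Their total power is thus at most $g_1'+\dots+g_j'$. Hence $\sum_{i\le j}\Delta_i\ge0$, and (10) is nonnegative. ∎

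### B. Convergence of the codes

**Proposition 4:** *Fix any $K$, any $N\ge2$, any positive powers and any positive definite noise covariance. For every $S_0$, the sequence $S_n$ converges to a stationary point of $f$. For almost every $S_0$, the limit is optimal. In particular, with equal powers, white noise and $K>N$, the limit is almost surely a WBE set.*

**Proof:** The update (2) is real analytic because $Z_k\succeq W\succ0$. Hence $T$ is admissible, and it remains to verify (3).

Let $s$ and $s'$ be the old and new codes of user $k$, and write $Z=Z_k$. Then $Zs'=\nu s$ for some $\nu>0$. Expanding both sides verifies the identity

$$
s^TZs-s'^TZs'=(s-s')^TZ(s-s')+\nu\|s-s'\|^2 .
$$

By (1), the update lowers $f$ by at least $2p_k\lambda_{\min}(W)\|s-s'\|^2$. Each code changes once per round, so summing over $k$ gives the first inequality in (3).

Just before user $k$ moves, its component of the gradient is

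$$
4p_k(I-ss^T)Zs=4p_k(I-ss^T)Z(s-s'),
$$

which has norm at most $C\|s-s'\|$. Since the start of the round, $Z_k$ has changed by at most $C\|T(S)-S\|$. This gives the second inequality in (3). Both inequalities hold with constants that are uniform on $X$.

Since $X$ is compact, every orbit has a cluster point. Propositions 2 and 3 complete the proof. ∎

The update (2) has the smooth inverse $s=Zs'/\|Zs'\|$, so here $T$ is a diffeomorphism. Proposition 4 thus needs only the invertible case of Proposition 1, which is the case treated in [11]. The singular case is needed in Section VII.

## VI. Convergence speed from random initial codes

An algorithm may avoid saddles and still spend a long time near them [21]. We now bound the probability of such a delay. Let $f_0=\min f$, and let the initial codes be independent and uniform on the sphere.

**Proposition 5:** *For every $\eta>0$ there are $C,c>0$, depending on $\eta$ and on the system, such that*

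$$
\Pr\{f(S_n)\ge f_0+\eta\}\le Ce^{-cn}\qquad\text{for all }n. \tag{11}
$$

*If the powers are equal, the noise is white, and $K>N$ is coprime to $N$, then also $E[f(S_n)-f_0]\le Ce^{-cn}$.*

**Proof:** Appendix B shows that all orbits have length at most a common constant $L$.

Let $Y=\{f\ge f_0+\eta\}$. Every point of $Y$ has a neighborhood satisfying (4). For a fixed point, this follows from Proposition 3 and Lemmas 1 and 2. For any other point, choose a neighborhood disjoint from its image under $T$.

Take a finite cover of $Y$ by such neighborhoods, with common constants $C$ and $a$. Choose $\rho>0$ so that every ball of radius $\rho$ centered in $Y$ lies in a member of the cover.

Since $T$ is a diffeomorphism of a compact manifold, taking a preimage multiplies volume by at most some $J\ge1$. For $s<t$, the probability that $S_s,\dots,S_{t-1}$ all lie in one member of the cover is therefore at most

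$$
CJ^sa^{-(t-s)} .
$$

Choose $\Lambda\ge2$ with $Ja\le a^{\Lambda/2}$. Whenever $t+1\ge\Lambda(s+1)$, the last bound is at most $Ca^{-t/2}$.

Suppose now that $f(S_n)\ge f_0+\eta$, so that $S_0,\dots,S_n\in Y$. Put $t_0=0$. Let $t_{i+1}$ be the first later time at which the orbit is at distance at least $\rho$ from $S_{t_i}$, stopping at $n+1$. This divides the orbit into at most $b=\lfloor L/\rho\rfloor+1$ segments, each contained in one member of the cover.

The ratios $(t_{i+1}+1)/(t_i+1)$ have product $n+2$. If $n+2>\Lambda^b$, at least one of them is at least $\Lambda$. For the last such ratio,

$$
t_{i+1}+1\ge(n+2)\Lambda^{-b}.
$$

A union bound over the pairs $(t_i,t_{i+1})$ gives

$$
\Pr\{f(S_n)\ge f_0+\eta\}\le C(n+2)^2a^{-n/(2\Lambda^b)},
$$

which proves (11).

For the second claim, we use the role of coprimality observed in [10]. Let $p$ be the common power and put $R=SS^T-(K/N)I$. Then

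$$
f-f_0=p^2\|R\|_F^2,\qquad \nabla_kf=4p^2(I-s_ks_k^T)Rs_k .
$$

At a WBE set, the linear map $R'\mapsto\big((I-s_ks_k^T)R's_k\big)_k$ is injective on traceless symmetric matrices. To see this, suppose that a nonzero $R'$ is in its kernel. Every code is then an eigenvector of $R'$, and $R'$ has an eigenspace of dimension $d$ with $0<d<N$. Taking the trace of $SS^T$ over this eigenspace shows that it contains $dK/N$ codes, which is not an integer.

By compactness, $\|\nabla f\|^2\ge c(f-f_0)$ on $\{f<f_0+\eta\}$ for some $\eta>0$. By (3), each round in this set multiplies $f-f_0$ by at most a constant smaller than one. Applying (11) at time $\lfloor n/2\rfloor$ proves the claim. ∎

## VII. Extensions to best-response and EM algorithms

### A. Exact best responses

Let $f(x_1,\dots,x_K)$ be a function of $K$ blocks of real variables. In one round, each block in turn is replaced by the minimizer of $f$ with the other blocks held fixed. This is the cyclic best-response dynamics of a game with potential $f$. The round map does not depend on $x_1$, so its Jacobian is singular everywhere.

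**Proposition 6:** *(i) Let $f$ be real analytic with compact sublevel sets, and let every block Hessian $\nabla^2_{kk}f$ be positive definite everywhere. Then every orbit converges to a stationary point. For almost every start, the limit is not a strict saddle.*

*(ii) Let $f$ be a polynomial that is a convex quadratic in each block. Let $X_1$ be the set of starts for which all $K$ minimizations of a round have unique solutions. An orbit with a cluster point in $X_1$ converges to a stationary point. For almost every start, such a limit is not a strict saddle.*

**Proof:** In case (i), each block minimizer exists and is unique. It is real analytic in the other blocks by the implicit function theorem. In case (ii), it is given by Cramer's rule. Thus $T$ is admissible in both cases.

For starts in a small neighborhood of a point of $X_1$, the segments traversed during a round lie in a bounded set, and the relevant block Hessians are uniformly positive definite on them. Each update therefore lowers $f$ by at least a constant times its squared length. This gives the first inequality in (3).

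Just after block $k$ is updated, $\nabla_kf$ vanishes, and the current point is within $\|Tx-x\|$ of the start $x$. Since $\nabla f$ is locally Lipschitz, the second inequality in (3) follows. Now apply Proposition 2, noting that in case (i) every orbit is bounded. ∎

Part (i) covers alternating least squares for matrix completion and for tensor decompositions, with any positive ridge penalty on the factors. Part (ii) covers the same algorithms without a penalty.

### B. The EM algorithm

Let $y_1,\dots,y_q\in\mathbb R^d$ be data that do not lie in a hyperplane. Let $X$ be the parameter set of Gaussian mixtures with a fixed number of components, positive weights, arbitrary means and positive definite covariances. After one step of EM [22], the mean of the mixture equals the sample mean. The EM map thus sends $X$ into a null set, and its Jacobian is again singular everywhere.

**Proposition 7:** *For every such data set and almost every initial parameter, one of two alternatives holds. Either the EM iterates eventually leave every compact subset of $X$, or they converge to a stationary point at which the Hessian of the log-likelihood is negative semidefinite.*

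**Proof:** The posterior probabilities of the component labels are positive and real analytic in the parameter $x$. The new weights, means and covariances are their usual weighted averages, and the assumption on the data makes the covariances positive definite. Since $X$ is convex, $T$ is admissible.

Let $f$ be the negative log-likelihood. Let $F(x'\mid x)$ be the EM majorizer, so that $F(x'\mid x)\ge f(x')$ with equality at $x'=x$. Write $P_x$ for the joint law of one label and one observation. These laws form an exponential family, and the M-step matches its expected sufficient statistics. Hence

$$
F(x'\mid x)-F(Tx\mid x)=q\,D(P_{Tx}\,\|\,P_{x'}), \tag{12}
$$

where $D$ is the Kullback–Leibler divergence.

The family $P_x$ is identifiable and has positive definite Fisher information. Thus $D(P_z\|P_x)\ge c\|z-x\|^2$ on compact subsets of $X$. Setting $x'=x$ in (12) and using $f(Tx)\le F(Tx\mid x)$ gives the first inequality in (3).

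The functions $F(\cdot\mid x)$ and $f$ have the same gradient at $x$. By (12), $\nabla f(x)$ is therefore the value at $z=Tx$ of $q\nabla_xD(P_z\|P_x)$. This expression is smooth and vanishes when $z=x$, which gives the second inequality. Proposition 2 now applies. ∎

## VIII. Two counterexamples

*The exceptional set is needed in Proposition 4.* One might hope that it suffices for $S_0$ to have full rank and not to split into mutually orthogonal groups. This is false.

Take $N=2$ and $K=3$, with equal powers and white noise. If $s_k$ has angle $\phi_k$, then $f$ is an increasing affine function of $|\sum_ke^{2\mathrm i\phi_k}|^2$. The suboptimal stationary points are the sets whose codes are pairwise parallel or orthogonal. They form finitely many circles in the three-dimensional torus, so their complement $\Omega$ is connected.

The optimal set is a union of at least two disjoint circles. A low enough sublevel set of $f$ lies in separated neighborhoods of these circles, and by (3) an orbit in that sublevel set cannot jump between them. The basins of the optimal circles are therefore nonempty, open and disjoint, so they cannot cover $\Omega$. Hence some start in $\Omega$ has a suboptimal limit. Every such start has full rank and admits no orthogonal splitting.

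*Smoothness is not enough in Proposition 6.* Choose a smooth, compactly supported function $\psi$ with

$$
\psi(0)=0,\qquad \psi'(0)=1.1,\qquad |\psi''|\le1,\qquad |\psi|\le0.7 .
$$

Such a function exists: lowering the slope from $1.1$ to $0$ at a rate close to one costs a height close to $0.605$, after which $\psi$ can return slowly to zero. Put

$$
f(x,y)=\tfrac12(x^2+y^2)-\psi(x)\psi(y).
$$

The sublevel sets of $f$ are compact, and both block second derivatives are at least $0.3$. The origin is a strict saddle, with Hessian eigenvalues $1\pm1.21$. Yet if $y$ starts outside the support of $\psi$, the first update sets $x=0$ and the second sets $y=0$. An open set of starts thus lands on the saddle in one round.

## IX. Conclusion

We have proved that the unmodified MMSE iteration converges to an optimal code set from almost every start, for arbitrary powers and noise covariance, and that long delays are exponentially unlikely. We have also shown that analytic and rational descent algorithms avoid strict saddles with no assumption on their Jacobian. This brings exact best responses, alternating least squares and EM within the theory. For these three algorithms the conclusion is second-order stationarity, and global optimality requires further information on the objective.

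Two questions remain open. The constants in Proposition 5 come from compactness, so we do not obtain a running time polynomial in $K$ and $N$. Also, the greedy algorithm of [5], in which each user selects a minimum eigenvector of its interference covariance, is discontinuous at eigenvalue ties and is not covered by our results.

## Appendix A

We prove Lemma 1. Take coordinates centered at the fixed point, and let $A=DT(0)$ have spectral radius $\varrho>1$. Split the space into real invariant subspaces $E^u\oplus E^c$, corresponding to the eigenvalues of modulus $\varrho$ and to the remaining ones.

Choose $1<\beta<\alpha<\varrho$, with $\beta$ larger than the moduli of the eigenvalues on $E^c$. There are norms for which $\|Av\|\ge\alpha\|v\|$ on $E^u$ and $\|Av\|\le\beta\|v\|$ on $E^c$. Use their maximum on the whole space. Pick $\epsilon>0$ with $a:=\alpha-\epsilon>\beta+\epsilon$, and let $U$ be a small ball on which $T-A$ is $\epsilon$-Lipschitz.

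Suppose that two points of $U$ have difference $v$ with $\|v^c\|\le\|v^u\|$. The difference $\tilde v$ of their images satisfies

$$
\|\tilde v^u\|\ge a\|v^u\|,\qquad \|\tilde v^c\|\le(\beta+\epsilon)\|v^u\|\le\|\tilde v^u\|.
$$

The argument can be repeated for as long as both points remain in $U$. Hence two points of one translate of $E^u$ that both stay in $U$ through time $n$ are within $a^{-n}\operatorname{diam}U$ of each other. Since $\dim E^u\ge1$, Fubini's theorem gives (4). ∎

## Appendix B

We show that the orbits of the MMSE iteration have uniformly bounded length. This is a discrete version of a bound of Kurdyka for gradient flows [23].

By (5), $f$ is locally constant on its stationary set, so by compactness it has finitely many stationary values. Let $\delta(t)$ be the distance from $t$ to this finite set. By (5) and compactness, there is $\theta\in(0,1)$ such that

$$
\delta(f(S))^\theta\le C\|\nabla f(S)\|\qquad\text{for all }S\in X .
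$$

Put $d_n=\|S_{n+1}-S_n\|$ and $I_n=[f(S_{n+1}),f(S_n)]$, and consider a round with $d_n>0$. By (3) and the Lipschitz continuity of $\nabla f$, the gradient has norm at most $Cd_n$ at both $S_n$ and $S_{n+1}$. If $\delta$ is monotone on $I_n$, it follows that $\delta^\theta\le Cd_n$ throughout $I_n$. Then (3) gives

$$
d_n\le C\,\frac{|I_n|}{d_n}\le C\int_{I_n}\delta(t)^{-\theta}\,dt .
$$

The intervals $I_n$ have disjoint interiors, and $\delta^{-\theta}$ is integrable over the range of $f$. These rounds therefore have bounded total length.

Each remaining round has one of the finitely many breakpoints of $\delta$ in the interior of its interval. The number of such rounds is bounded, and each has length at most $\operatorname{diam}X$. ∎
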